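\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definit}[theo]{Definition}
\newtheorem{corol}[theo]{Corollary}

\title{Limits of Hamiltonian pseudo-representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humili\`ere proved that a convergent Hamiltonian pseudo-representation
of a normed Lie algebra converges to a representation. We give a short
proof, valid on every symplectic manifold. It consists of one
integration along an orbit and of the fact that a $C^0$-small
Hamiltonian cannot displace a given open set. The norm of the Lie
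algebra plays no role. The same argument shows that the defect of a
linear map from being a representation is lower semicontinuous, and it
gives the Gromov--Eliashberg theorem in a few lines.
\end{abstract}

\section{Statement of results}

\subsection{Uniform limits of pseudo-representations}

Let $(M,\omega)$ be a symplectic manifold without boundary. We use the
conventions of \cite{Hum}. The space $C_0^\infty(M)$ consists of the
smooth functions of mean zero when $M$ is closed, and of the compactly
supported smooth functions otherwise. The vector field $X_G$ is defined
by $\iota_{X_G}\omega=dG$, its flow is $\phi_G^t$, and
$\{F,G\}=dF(X_G)$. For functions on $M$, the symbol $\|\cdot\|$ is the
supremum norm, and convergence means uniform convergence.

\begin{definit}
Let $\g$ be a real Lie algebra. Linear maps
$\rho_n:\g\to C_0^\infty(M)$ form a \textnormal{pseudo-representation}
if, for all $f,g\in\g$,
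$$B_n(f,g):=\{\rho_n(f),\rho_n(g)\}-\rho_n([f,g])\longrightarrow 0.$$
They \textnormal{converge} to $\rho:\g\to C^\infty(M)$ if
$\rho_n(f)\to\rho(f)$ for every $f\in\g$.
\end{definit}

Our aim is to reprove the main theorem of \cite{Hum}. Its abelian case
is due to Cardin and Viterbo \cite{CV}.

\begin{theo}\label{main}
If a pseudo-representation of a Lie algebra $\g$ converges to $\rho$,
then $\{\rho(f),\rho(g)\}=\rho([f,g])$ for all $f,g\in\g$.
\end{theo}

\noindent\textit{Remark 1.} In \cite{Hum} the algebra $\g$ is normed,
and the proof uses operator norm bounds on $\rho_n$ and $B_n$. We only
ask for convergence at each element of $\g$, so Theorem \ref{main}
contains the original statement. The supports need not lie in a common
compact set, and the functions $\rho(f)$ need not have compact support.

\medskip
\noindent\textit{Remark 2.} We quote one result: open sets have
positive displacement energy (Theorem \ref{energy}). The proof in
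\cite{Hum} needs a bi-invariant metric on the Hamiltonian group, which
on a general $M$ is supplied by the non-degeneracy of Hofer's metric.
We use nothing more: Appendix \ref{hofer} recalls how Theorem
\ref{energy} follows from that non-degeneracy. No rigidity theorem for
Poisson brackets is assumed.

\subsection{Bounded double brackets}

The Lie algebra serves only to bound one double bracket. What we prove
is the following statement about three sequences of functions.

\begin{prop}\label{three}
Let $F_n,G_n,H_n\in C^\infty(M)$ converge to $F,G,H\in C^\infty(M)$.
Suppose that the flow of each $G_n$ is complete and that
$C:=\sup_n\|\{H_n,G_n\}\|$ is finite. Then
$$\|\{F,G\}-H\|\leq\liminf_{n\to\infty}\|\{F_n,G_n\}-H_n\|.$$
\end{prop}

For $H_n=0$ this is the lower semicontinuity of $\|\{F,G\}\|$, proved
by Entov and Polterovich \cite{EP1} and by Buhovsky \cite{B}. Question
2 of \cite{Hum} asks for inequalities in the non-abelian case, and the
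proposition yields one. Put $B(f,g)=\{\rho(f),\rho(g)\}-\rho([f,g])$.
When $\g$ is normed, let $\|B\|\in[0,\infty]$ be the supremum of
$\|B(f,g)\|$ over $f,g$ in the unit ball, and define $\|B_n\|$
likewise.

\begin{corol}\label{defect}
Let $\g$ be a normed Lie algebra, and let $\rho_n:\g\to C_0^\infty(M)$
be any linear maps converging to $\rho:\g\to C^\infty(M)$. Then
$\|B\|\leq\liminf\|B_n\|$.
\end{corol}

\noindent\textit{Remark 3.} The proof in \cite{Hum} expands
$\rho_n(f)\circ\phi^s_{\rho_n(g)}$ into the full exponential series of
iterated brackets. It bounds two families of iterated integrals
uniformly in $n$, passes to the limit in a bi-invariant metric, and
identifies the generators of the limiting flows by their normalization.
Here the series is replaced by the single identity (\ref{identity}),
and the limit is taken along points of $M$.

\medskip
\noindent\textit{Remark 4.} The closest earlier argument is Buhovsky's
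proof of \cite[Theorem 1.1.2]{B}. Lemma \ref{ends} isolates its
displacement step, and that idea is his. He compares $\{F_n,G_n\}$ with
a constant, so it does not matter where the orbits of $G_n$ go. To
compare it with a function $H$, earlier criteria control those orbits,
through gradient bounds \cite[Section 1.2]{B} or through the
convergence of whole arcs (Arnaud's ``simple principle'' \cite{A}). The
point of the present note is that, once $\{H_n,G_n\}$ is bounded,
\emph{the two endpoints of an arc suffice}. Double brackets are also
used as second derivatives along orbits in \cite{EP2}, for a different
purpose.

\medskip
\noindent\textit{Remark 5.} The bound on $\{H_n,G_n\}$ cannot be
dropped, by an example derived from one of Polterovich (see
\cite{Hum}). On $(T^*S^1,dp\wedge dq)$, take a non-zero
$\chi\in C_c^\infty(\R)$ and
$$F_n=n^{-1/2}\chi(p)\cos(nq),\quad G_n=n^{-1/2}\chi(p)\sin(nq),\quad
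H_n=\chi(p)\chi'(p).$$
Then $F_n,G_n\to0$ and $\{F_n,G_n\}=H_n$, while $\|\{H_n,G_n\}\|$ grows
like $\sqrt n$.

\medskip
\noindent\textit{Remark 6.} As observed in \cite{Hum}, the theorem
extends to Poisson manifolds. Compactly supported functions have
complete flows on each symplectic leaf, so Proposition \ref{three}
applies leaf by leaf.

\section{Proofs}

\subsection{Endpoints of orbits}

The following is due to Hofer \cite{H} for Euclidean space and to
Lalonde and McDuff \cite[Theorem 1.1(ii)]{LM} for every $M$.

\begin{theo}[Hofer, Lalonde--McDuff]\label{energy}
For every non-empty open set $U\subset M$ there is $e(U)>0$ with the
following property. If $\psi$ is the time-one map of a compactly
supported Hamiltonian $K:[0,1]\times M\to\R$ with $\sup|K|<e(U)$, then
$\psi(U)\cap U\neq\emptyset$.
\end{theo}

\begin{lem}\label{ends}
Let $G_n$ be smooth functions with complete flows, converging to a
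smooth function $G$. Let $x\in M$ and $t>0$ be such that $\phi_G^t(x)$
is defined. Then there are points $x_n\to x$ with
$\phi_{G_n}^t(x_n)\to\phi_G^t(x)$.
\end{lem}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $x$ such that
$\phi_G^t$ is defined on $\overline U$. We claim that
\begin{equation}\label{meet}
\phi_{G_n}^t(U)\cap\phi_G^t(U)\neq\emptyset
\quad\text{as soon as}\quad t\,\|G_n-G\|<e(U).
\end{equation}
Fix such an $n$. We may assume that $G_n$ and $G$ have compact support.
Indeed, the orbits of $\overline U$ under the two flows stay in a
compact set up to time $t$, and we can multiply both functions by a
cut-off $M\to[0,1]$ equal to $1$ near that set. Now the isotopy
$\phi_G^{-st}\phi_{G_n}^{st}$, $s\in[0,1]$, is generated by
$t\,(G_n-G)\circ\phi_G^{st}$, so Theorem \ref{energy} gives
(\ref{meet}).

Apply (\ref{meet}) to a basis $U_1\supset U_2\supset\cdots$ of such
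neighborhoods of $x$. It holds for $U_k$ whenever $n\geq N_k$, for some
$N_1<N_2<\cdots$. For $N_k\leq n<N_{k+1}$, choose $x_n,z_n\in U_k$ with
$\phi_{G_n}^t(x_n)=\phi_G^t(z_n)$. Both $x_n$ and $z_n$ tend to $x$,
which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{three}}

Put $\eps_n=\|\{F_n,G_n\}-H_n\|$ and $\eps=\liminf\eps_n$. For every
$y\in M$,
\begin{equation}\label{identity}
\frac{d}{ds}\Big[(F_n-sH_n)\big(\phi_{G_n}^s(y)\big)\Big]
=\big(\{F_n,G_n\}-H_n-s\{H_n,G_n\}\big)\big(\phi_{G_n}^s(y)\big).
\end{equation}
Integrating over $[0,t]$ gives
$$\big|(F_n-tH_n)\big(\phi_{G_n}^t(y)\big)-F_n(y)\big|
\leq\eps_nt+\tfrac12Ct^2.$$
Fix $x\in M$ and a small $t>0$, and take for $y$ the points $x_n$ of
Lemma \ref{ends}. The left-hand side involves only the two endpoints of
the orbit, so it converges as $n\to\infty$. After dividing by $t$ we
obtain
$$\left|\frac{F(\phi_G^t(x))-F(x)}{t}-H(\phi_G^t(x))\right|
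\leq\eps+\tfrac12Ct.$$
Letting $t\to0$ gives $|\{F,G\}(x)-H(x)|\leq\eps$. \qed

\subsection{Proof of Theorem \ref{main}}

Given $f,g\in\g$, set $F_n=\rho_n(f)$, $G_n=\rho_n(g)$ and
$H_n=\rho_n([f,g])$. The flow of $G_n$ is complete, and
\begin{equation}\label{double}
\{H_n,G_n\}=\rho_n\big([[f,g],g]\big)+B_n\big([f,g],g\big).
\end{equation}
Both terms on the right are convergent sequences of bounded functions,
so $\sup_n\|\{H_n,G_n\}\|<\infty$. Since
$\{F_n,G_n\}-H_n=B_n(f,g)\to0$, Proposition \ref{three} gives
$\{\rho(f),\rho(g)\}=\rho([f,g])$. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{defect}.} We may assume that
$L=\liminf\|B_n\|$ is finite. Passing to a subsequence, we may also
assume that $\|B_n\|$ is bounded and tends to $L$. Then (\ref{double})
is again bounded. For $f,g$ in the unit ball, Proposition \ref{three}
gives $\|B(f,g)\|\leq\liminf\|B_n(f,g)\|\leq L$. \qed

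\appendix

\section{The Gromov--Eliashberg theorem}

In \cite{Hum} this application needs a separate argument for
Hamiltonians that are affine at infinity. Proposition \ref{three} has
no hypothesis on supports, so it applies directly.

\begin{theo}[Gromov, Eliashberg]
If symplectic diffeomorphisms $\varphi_n$ of $\R^{2d}$ converge
uniformly to a diffeomorphism $\varphi$, then $\varphi$ is symplectic.
\end{theo}

\begin{proof}
Let $u,v$ be two coordinate functions. Set $F_n=u\circ\varphi_n$ and
$G_n=v\circ\varphi_n$, and let $H_n$ be the constant $\{u,v\}$. The
flow of $G_n$ is conjugate to a flow of translations, hence complete.
Moreover $\{F_n,G_n\}=H_n$ and $\{H_n,G_n\}=0$. Proposition \ref{three}
gives $\{u\circ\varphi,v\circ\varphi\}=\{u,v\}$ for all $u,v$, which
means that $\varphi$ is symplectic.
\end{proof}

\section{Displacement energy and Hofer's metric}\label{hofer}

To justify Remark 2, we recall the argument of Eliashberg and
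Polterovich \cite{ElP} that derives Theorem \ref{energy} from the
non-degeneracy of Hofer's metric. We assume $\dim M>0$, the other case
being trivial.

Let $|\psi|$ be the infimum of $\sup K-\inf K$ over the compactly
supported Hamiltonians $K$ with time-one map $\psi$. This quantity is
subadditive and invariant under inversion and conjugation. Hence the
commutator $[a,b]=aba^{-1}b^{-1}$ satisfies
$|[a,b]|\leq2\min(|a|,|b|)$. Non-degeneracy
\cite[Corollary 1.2]{LM} says that $|\psi|>0$ when
$\psi\neq\mathrm{Id}$.

Choose two functions compactly supported in $U$ whose Poisson bracket
is not constant. Their flows contain elements $a,b$ that do not
commute. Suppose that the time-one map $\psi$ of $K$ satisfies
$\psi(U)\cap U=\emptyset$. Then $\psi a^{-1}\psi^{-1}$ is supported in
$\psi(U)$, so it commutes with $b$. Therefore $[a,b]=[[a,\psi],b]$, and
$$0<|[a,b]|\leq2\,|[a,\psi]|\leq4\,|\psi|\leq8\sup|K|.$$
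Thus Theorem \ref{energy} holds with $e(U)=\frac18|[a,b]|$.

\end{document}
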